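\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rd}{{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dmu}{\,{\rm d}\mu}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Waiting times and interior gradient estimates\\
for the parabolic minimal surface equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a parabolic version of the Bombieri--De Giorgi--Miranda gradient
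estimate for the equation $u_t=\dv\big(Du/\sqrt{1+|Du|^2}\big)$, in every
dimension $n\ge2$. Solutions may keep a jump for a positive time, so such an
estimate can only hold after a delay. We show that a local solution with spatial
oscillation at most $M$ in a ball of radius $R$ is smooth in the half ball after
the time $R^2\mathcal E$, and that its gradient is then at most $\mathcal E$.
Here $\mathcal E=\exp(C\Lambda\log^2\Lambda)$ and $\Lambda=2+M/R$. Nothing else
is assumed about the initial or boundary values. Both the delay and the gradient
bound are optimal up to the logarithmic factor in the exponent.

We deduce eventual interior smoothness in arbitrary domains and a Liouville
theorem for ancient solutions. We also prove that $u_t\in L^q_{\rm loc}$ for
every finite $q$, with no delay.
\end{abstract}

\section{Introduction}

This paper is concerned with the local regularity of solutions of the parabolic
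minimal surface equation
\begin{equation}\label{PMS}
u_t=\dv\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)
\end{equation}
in a cylinder $Q_T=\Omega\times(0,T)$, where $\Omega\subseteq\RR^n$ is open and
$n\ge2$. This is the gradient flow in $L^2$ of the area of the graph of $u$. Our
aim is an \textsl{interior gradient estimate} that depends only on the
oscillation of the solution.

For stationary solutions in a ball $B_R$, such an estimate is the classical
theorem of Bombieri, De Giorgi and Miranda \cite{BDM}:
\begin{equation}\label{BDM}
|Du(0)|\le C\exp\Big(\frac CR\osc_{B_R}u\Big).
\end{equation}
See Finn \cite{Finn} for the plane and Trudinger \cite{Tr} for a short proof.
The mean curvature flow of graphs differs from \eqref{PMS} by a factor
$\sqrt{1+|Du|^2}$ on the right-hand side, and it satisfies an estimate of this
kind at every positive time \cite{ES,CM}.

Equation \eqref{PMS} is much more degenerate. Its theory goes back to
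Lichnewsky and Temam \cite{LT}, Gerhardt \cite{Ge} and Ecker \cite{Ec}, whose
gradient bounds require control of the derivatives of the initial datum. For
short times this cannot be avoided, because a jump in the datum may survive for
a while. Bellettini, Novaga and Orlandi \cite{BNO} proved that the solution of
the Neumann problem in a smooth bounded domain nevertheless becomes smooth after
a finite time. Their theorem is global in nature. It leaves open whether the
smoothing is a local property of the equation, which no behaviour at the boundary
can prevent, and whether \eqref{BDM} has a parabolic counterpart.

We answer both questions in the affirmative. The estimate holds after a
\textsl{waiting time} that depends only on the dimension, the radius and the
oscillation, and we show by examples that this time must be exponentially long.
The logarithms of our upper and lower bounds differ by a factor
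$\log^2(2+M/R)$, which we have not been able to remove.

\medskip

\noindent\textbf{Organization of the paper.} Definitions and results are
collected in Section \ref{sec.main}. The proofs are arranged in the following
parts.

\textsc{Area and time derivative.} Section \ref{sec.ut} contains local bounds
for the area of the graph and for all the finite $L^q$ norms of $u_t$.

\textsc{Inequalities on the graph.} In Section \ref{sec.graph} we use these
bounds to prove a Faber--Krahn inequality and a Poincar\'e inequality on the
graph at a fixed time.

\textsc{Positivity.} A gradient bound is the same as a positive lower bound for
the vertical component of the unit normal. We prove this lower bound for
classical solutions in Section \ref{sec.pos}.

\textsc{Discontinuous solutions.} In Section \ref{sec.strong} we approximate a
general local solution by classical ones and complete the proofs.

\textsc{Examples and comments.} Section \ref{sec.sharp} constructs the examples.
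Section \ref{sec.pan} discusses related works and the questions that remain.

\section{Statements of the main results}\label{sec.main}

\subsection{The class of solutions}

A \emph{classical solution} is a $C^\infty$ function that satisfies
\eqref{PMS}. To include jumps we use the usual variational formulation, cf.
\cite{ACM,LT}. For $v\in BV_{\rm loc}(\Omega)$ let $\cA(v)$ be the total
variation of the vector measure $(\rd x,Dv)$. For smooth $v$ it equals
$\sqrt{1+|Dv|^2}\dx$.

\begin{definition}\label{def}
A local strong solution of \eqref{PMS} in $Q_T$ is a function
$u\in L^\infty_{\rm loc}(Q_T)$ with $u_t\in L^2_{\rm loc}(Q_T)$ such that, for
almost every $t$, we have $u(t)\in BV_{\rm loc}(\Omega)$ and
\begin{equation}\label{var}
\cA(u(t))(K)\le \cA(u(t)+\varphi)(K)+\int u_t(t)\,\varphi\dx
\end{equation}
for every compact $K\subset\Omega$ and every bounded $\varphi\in BV(\Omega)$
supported in $K$.
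\end{definition}

We always take the representative that is continuous in time with values in
$L^2_{\rm loc}$. Classical solutions satisfy \eqref{var} by convexity. The
Dirichlet and Neumann problems, with boundary data independent of time, are
gradient flows in $L^2$ of the relaxed area functional. Their locally bounded
solutions are therefore local strong solutions, by the theory in \cite{Br}.

Oscillations are understood in the essential sense. The letters $C$ and $c$
denote positive constants that depend only on $n$, unless we say otherwise. The
equation is invariant under the scaling $u\mapsto R^{-1}u(Rx,R^2t)$.

\subsection{The interior gradient estimate}

\begin{theorem}\label{main}
Let $u$ be a local strong solution in $B_R\times(0,T)$ such that
\[
\osc_{B_R}u(\cdot,t)\le M\qquad\mbox{for all }t\in(0,T).
\]
Put $\Lambda=2+M/R$ and $\mathcal E=\exp(C\Lambda\log^2\Lambda)$, with a
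suitable constant $C=C(n)$. Then $u$ is a classical solution in
$B_{R/2}\times(R^2\mathcal E,T)$, and
\begin{equation}\label{main.est}
\sup_{B_{R/2}}|Du(\cdot,t)|\le\mathcal E\qquad\mbox{for }R^2\mathcal E<t<T.
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.} (i) Only the oscillation at each fixed time enters.
The solution may drift vertically by any amount, and its values near
$\partial B_R$ may vary arbitrarily fast.

\noindent(ii) In particular, both the jump part and the Cantor part of $Du$
disappear from $B_{R/2}$ in finite time and never return.

\medskip

\noindent\textbf{Sharpness of Theorem \ref{main}.} Neither of the two
exponentials can be avoided.

\begin{theorem}\label{sharp}
Let $M\ge64$ and $K>0$. There is a classical solution in $B_1\times(0,\infty)$
with $|u|\le M/2$ such that
\[
\sup_{B_{1/2}}|Du(\cdot,t)|\ge K\quad\mbox{for }0<t\le e^{M/16},
\qquad
\sup_{B_{1/2}}|Du(\cdot,t)|\ge e^{M/16}\quad\mbox{for all }t>0 .
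\]
\end{theorem}

\subsection{Eventual smoothness and ancient solutions}

The singularities of a bounded solution retreat to the boundary at a universal
rate.

\begin{corollary}\label{cor.ev}
Let $\Omega$ be any open set, and let $u$ be a local strong solution in
$\Omega\times(0,\infty)$ with $\osc_\Omega u(\cdot,t)\le M$ for all $t$, where
$M>0$. If $\tau=t/M^2\ge C$, then $u$ is smooth near every point $(x,t)$ with
$x\in\Omega$ and
\[
\dist(x,\partial\Omega)\ge CM\,\frac{(\log\log\tau)^2}{\log\tau}.
\]
If $\Omega=\RR^n$, then $u$ is smooth and $|Du|\le C$ everywhere for $t>CM^2$.
\end{corollary}

This applies to the Dirichlet problem with bounded measurable data, with no
curvature condition on $\partial\Omega$. The second consequence is a theorem of
Bernstein type.

\begin{corollary}\label{cor.liou}
Let $u$ be a local strong solution in $\RR^n\times(-\infty,0)$. Assume that
there is $K$ such that $\osc_{B_R}u(\cdot,t)\le K(1+R)$ for all $R>0$ and $t<0$.
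Then $u$ is an affine function of $x$, independent of $t$.
\end{corollary}

\subsection{Integrability of the time derivative}

Unlike the gradient, the time derivative improves at once.

\begin{theorem}\label{thm.ut}
Every local strong solution in $Q_T$ satisfies
$u_t\in L^\infty_{\rm loc}\big(0,T;L^q_{\rm loc}(\Omega)\big)$ for all
$q<\infty$.
\end{theorem}

\noindent\textbf{A formal explanation of the waiting time.} Let $u$ be an
increasing solution that depends on one space variable, and let $x=X(z,t)$ be
its inverse. Where $k=X_z$ is small, it solves the porous medium equation
$k_t=(kk_z)_z$ to leading order. A jump of $u$ is a hole in the support of $k$,
and a solution of size $\kappa$ needs a time of order $1/\kappa$ to fill a hole
of unit length. In several dimensions \eqref{BDM} suggests that $\kappa$ may be
as small as $e^{-CM/R}$. The proof follows this picture: we study the set where
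$1/|Du|$ is smaller than $\kappa$ on time intervals of length $1/\kappa$.

\section{Local estimates for the area and the time derivative}\label{sec.ut}

In Sections \ref{sec.ut}--\ref{sec.pos}, $u$ is a classical solution in
$B_5\times(0,T)$ and
\begin{equation}\label{hyp}
\osc_{B_5}u(\cdot,t)\le M\quad\mbox{for all }t,\qquad M\ge2 .
\end{equation}

\subsection{Notation and basic identities}

We put
\[
W=\sqrt{1+|Du|^2},\qquad h=\frac1W,\qquad \sigma=\frac{Du}W,\qquad
H=\dv\sigma=u_t .
\]
The graph of $u(\cdot,t)$ has area element $\rd\mu=\rd\mu_t=W\dx$ and inverse
metric $g^{ij}=\delta_{ij}-\sigma_i\sigma_j$. The symbol $\nabla$ denotes the
gradient on the graph, so that $\nabla f\cdot\nabla\varphi=g^{ij}f_i\varphi_j$.
Since $1-|\sigma|^2=h^2$, we have
\begin{equation}\label{facts}
|\nabla f|\le|Df|,\qquad|\nabla u|\le1,\qquad
\sigma\cdot Df\dx=\nabla u\cdot\nabla f\dmu,\qquad \sigma\cdot Du=W-h .
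\end{equation}
The derivative of $\sigma_i$ with respect to $u_j$ is $hg^{ij}$.
Differentiating \eqref{PMS} in time we thus obtain
\begin{equation}\label{eqH}
H_t=\partial_i\big(hg^{ij}H_j\big).
\end{equation}
If instead we differentiate in $x_k$ and multiply by $\sigma_k$, we find
\[
W_t=\partial_i\big(hg^{ij}W_j\big)-h^2g^{ij}g^{kl}u_{jk}u_{il}
\le-\partial_i\big(Wg^{ij}h_j\big),
\]
because $hW_j=-Wh_j$. Hence, for every Lipschitz $\varphi\ge0$ with compact
support,
\begin{equation}\label{eqW}
\int W_t\,\varphi\dx\le\int\nabla h\cdot\nabla\varphi\dmu .
\end{equation}

Finally, fix $\psi\in C_c^\infty(B_5)$ with $\psi\ge0$ and $\int\psi\dx=1$, and
let $m(t)=\int u\psi\dx$ and $\tilde u=u-m(t)$. Since $|\sigma|\le1$,
\begin{equation}\label{mean}
|\tilde u|\le M,\qquad |m'|=\Big|\int\sigma\cdot D\psi\dx\Big|\le C .
\end{equation}

\subsection{The local energy inequality}

Localizing the energy controls $u_t$ in $L^2_{\rm loc}$ regardless of the
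boundary values. This device was used in \cite{ACM} for the total variation flow
and in \cite{BIV} for the fast $p$-Laplacian. In our case it also removes the
dependence on the initial values.

\begin{lemma}\label{lem.area}
For $0<s<t<T$ with $t-s\le1$ we have
\[
\mu_s(B_4)+\int_s^t\!\!\int_{B_4}H^2\dx\,\rd t'\le C\Big(M+\frac{M^2}s\Big).
\]
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B_5)$, with $0\le\eta\le1$ and $\eta=1$ on $B_4$. Put
$A=\int W\eta^2\dx$ and $E=\int H^2\eta^2\dx$. Since $W_t=\sigma\cdot DH$,
\begin{equation}\label{energy}
A'=-E-2\int H\eta\,\sigma\cdot D\eta\dx\le-\frac12E+C .
\end{equation}
Next we multiply $\dv\sigma=H$ by $\tilde u\eta^2$ and integrate by parts:
\[
\int(W-h)\eta^2\dx=-\int\tilde uH\eta^2\dx-2\int\tilde u\,\eta\,\sigma\cdot D\eta\dx .
\]
Thus $A\le CM(1+E^{1/2})$, and \eqref{energy} gives $A'\le C-cA^2/M^2$. For a
large constant $C'$ and any $\e>0$, the function $C'\big(M+M^2/(t-\e)\big)$ is a
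supersolution of this differential inequality and is infinite at $t=\e$.
Therefore $A(s)\le C'(M+M^2/s)$. The bound for $H$ follows by integrating
\eqref{energy}.
\end{proof}

\subsection{Higher integrability}

Equation \eqref{eqH} degenerates where $h$ is small, so we cannot gain
integrability from a Sobolev inequality. We gain it from the fact that $H-m'$
is the time derivative of the bounded function $\tilde u$.

\begin{lemma}\label{lem.Lq}
Let $q\ge2$ be an integer, $0<\theta\le1$ and $\theta<t<T$. Then
\[
\int_{B_3}|H(x,t)|^q\dx\le C(n,q,\theta)\,M^{q-2}
\int_{t-\theta}^t\int_{B_4}H^2\dx\,\rd t' .
\]
\end{lemma}

\begin{proof}
Let $Q\subseteq B_4\times(t-\theta,t]$ be a cylinder with top at time $t$, and
let $0\le\zeta\le1$ be a smooth function vanishing near its parabolic boundary.
In this proof the constants may depend on $q$ and $\zeta$, and double integrals
are taken over $Q$ with respect to Lebesgue measure. We multiply \eqref{eqH} by
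$|H|^{q-2}H\zeta^2$. Young's inequality and $h\le1$ give
\begin{equation}\label{cacc}
\sup_{t'\le t}\int|H|^q\zeta^2\dx+\iint h|H|^{q-2}|\nabla H|^2\zeta^2
\le C\iint|H|^q .
\end{equation}
Now let $\beta(H)=|H|^{q-1}H$. We compute the time derivative of
$\int\tilde u\beta(H)\zeta^2\dx$, using $\tilde u_t=H-m'$ and \eqref{eqH}, and
integrate it. The result is
\[
\begin{split}
\iint|H|^{q+1}\zeta^2={}&\int\tilde u\,\beta(H)\zeta^2\dx\Big|_{t}
+\iint\beta(H)\big(m'\zeta^2-2\tilde u\,\zeta\zeta_t\big)\\
&+\iint h\,\nabla H\cdot\nabla\big(\tilde u\,\beta'(H)\zeta^2\big).
\end{split}
\]
By \eqref{facts} and \eqref{mean}, the last integrand is at most
\[
CMh\Big(|H|^{q-2}|\nabla H|^2\zeta^2+|H|^{q-1}|\nabla H|\,\zeta\Big)
\le CM\Big(h|H|^{q-2}|\nabla H|^2\zeta^2+|H|^q\Big).
\]
So \eqref{cacc} controls every term on the right, and
\[
\iint|H|^{q+1}\zeta^2\le CM\iint|H|^q .
\]
We apply this with the exponents $2,\dots,q-1$ on nested cylinders, and then use
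\eqref{cacc} once more.
\end{proof}

With $\theta=1$, the two lemmas give for every integer $q\ge2$
\begin{equation}\label{bounds}
\mu_t(B_4)\le CM,\qquad\int_{B_3}|H(x,t)|^q\dx\le C(n,q)M^{q-1}
\qquad\mbox{for }2M\le t<T .
\end{equation}

\section{Two inequalities on the graph}\label{sec.graph}

In this section the time $t\in[2M,T)$ is fixed.

\subsection{A Faber--Krahn inequality for small sets}

The Sobolev inequality of Michael and Simon \cite{MS} involves integrals of $H$
with respect to $\mu$. These are not controlled by \eqref{bounds} where the
graph is nearly vertical. We use instead the calibration argument that gives the
Sobolev inequality on minimal graphs \cite{Mi,BDM}, since it only sees $H$
through Lebesgue measure.

We need the isoperimetric theorem of Federer and Fleming \cite{FF}: \emph{an
integral $(n-1)$-cycle $\Gamma$ with compact support in $\RR^{n+1}$ bounds an
integral $n$-current $S$ with compact support and mass
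$\mathbf M(S)\le C\,\mathbf M(\Gamma)^{n/(n-1)}$.}

\begin{lemma}\label{lem.FK}
There is $c_0=c_0(n)>0$ with the following property. If $f\ge0$ is Lipschitz,
has compact support in $B_3$ and satisfies
$\alpha:=\mu(\{f>0\})\le c_0M^{-2n}$, then
\begin{equation}\label{FK}
\int f^2\dmu\le C\alpha^{2/n}\int|\nabla f|^2\dmu .
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $U\Subset B_3$ be a smooth open set with $\mu(U)\le c_0M^{-2n}$. Let
$\Sigma$ be the graph of $u$ over $U$, regarded as a current, and let
$P=\mathbf M(\partial\Sigma)$. We claim that
\begin{equation}\label{iso}
\mu(U)\le CP^{n/(n-1)} .
\end{equation}
The graph lies in the convex set $Z=\overline B_3\times I$, where $I$ is a
closed interval of length $M$. Take $S$ with $\partial S=\partial\Sigma$ and
$\mathbf M(S)\le CP^{n/(n-1)}$. The nearest point projection onto $Z$ does not
increase mass, so we may assume that $S$ is supported in $Z$. We may also assume
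that $\mathbf M(S)\le\mu(U)$, since otherwise \eqref{iso} holds.

The cycle $\Sigma-S$ bounds an integral $(n+1)$-current supported in $Z$. This
current is given by an integer-valued function $\vartheta\in BV(\RR^{n+1})$
whose total variation is at most $2\mu(U)$. Let $q=2n+2$. Its conjugate exponent
satisfies $q'\le(n+1)/n$. Because $\vartheta$ takes integer values, the Sobolev
inequality in $BV(\RR^{n+1})$ gives
\[
\int_Z|\vartheta|^{q'}\le\int_Z|\vartheta|^{\frac{n+1}n}\le C\mu(U)^{\frac{n+1}n},
\qquad\mbox{that is,}\qquad
\|\vartheta\|_{L^{q'}}\le C\mu(U)^{1+\frac1{2n}} .
\]
Extend $H$ and the unit vector field $\nu=(-\sigma,h)$ to $B_5\times\RR$ so that
they do not depend on the last variable. Then $\nu$ is normal to $\Sigma$ and
$\dv\nu=-H$. Moreover $\|H\|_{L^q(Z)}\le CM$ by \eqref{bounds}. Stokes' theorem
yields
\[
\mu(U)\le\mathbf M(S)+\int_Z|\vartheta||H|
\le\mathbf M(S)+CM\mu(U)^{1+\frac1{2n}} .
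\]
If $c_0$ is small, the last term is at most $\mu(U)/2$. This proves \eqref{iso}.

\smallskip\noindent(ii) Let $f$ be smooth. By Sard's theorem, \eqref{iso}
applies to $U=\{f^2>s\}$ for almost every $s>0$, and it gives
$\mu(U)\le C\alpha^{1/n}P$. The coarea formula on the graph then shows that
\[
\int f^2\dmu\le C\alpha^{1/n}\int f|\nabla f|\dmu ,
\]
and \eqref{FK} follows from the Cauchy--Schwarz inequality. If $f$ is only
Lipschitz, we apply this to mollifications of $(f-\e)_+$ supported in $\{f>0\}$
and pass to the limit.
\end{proof}

\subsection{A Poincar\'e inequality on the steep part}

The next inequality needs no smallness of the support. It expresses the fact
that a nearly vertical part of the graph has height at most $M$. The test
function is of the type used in \cite{Tr}.

\begin{lemma}\label{lem.P}
Let $0<\kappa\le1/2$, and let $f$ be a Lipschitz function on $B_3$ that vanishes
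where $h\ge\kappa$. Let $\eta\in C_c^\infty(B_3)$ satisfy $0\le\eta\le1$ and
$|D\eta|\le2/\rho$, where $0<\rho\le1$. Then
\[
\int f^2\eta^2\dmu\le CM^2\int|\nabla f|^2\eta^2\dmu
+\frac{CM^3\kappa}{\rho^2}\,\|f\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
We multiply $\dv\sigma=H$ by $\tilde uf^2\eta^2$ and use \eqref{facts}:
\[
\int(1-h^2)f^2\eta^2\dmu=-2\int\tilde u\,f\eta^2\,\nabla u\cdot\nabla f\dmu
-\int\tilde u\,f^2\eta\,\big(H\eta+2\sigma\cdot D\eta\big)\dx .
\]
Let $X=\|f\eta\|_{L^2(\mu)}$. Where $f\ne0$ we have $1-h^2\ge3/4$ and
$\rd x\le\kappa\dmu$. By \eqref{bounds} with $q=2$, the norm of
$H\eta+2\sigma\cdot D\eta$ in $L^2(\rd x)$ is at most $CM^{1/2}/\rho$. Hence
\[
\frac34X^2\le2MX\,\|\eta\nabla f\|_{L^2(\mu)}
+\frac{CM^{3/2}}{\rho}\,\kappa^{1/2}\|f\|_\infty X ,
\]
and the lemma follows.
\end{proof}

\section{Positivity of the vertical component of the normal}\label{sec.pos}

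We can now prove the main estimate for classical solutions.

\begin{proposition}\label{prop}
Under the assumption \eqref{hyp}, we have $h\ge\exp(-CM\log^2M)$ in $B_1$ at all
times $t<T$ with $t\ge\exp(CM\log^2M)$.
\end{proposition}

The quantity to be estimated is the area of the steep part of the graph,
\[
a(\kappa,r,t)=\mu_t\big(\{x\in B_r:\ h(x,t)<\kappa\}\big).
\]
We first make it small at all large times by lowering $\kappa$, and then show
that it vanishes once it is small. The tools are a logarithmic estimate and a De
Giorgi iteration on intrinsic time intervals, as in DiBenedetto's theory of
degenerate equations \cite{DiB}. Here they are used on the moving graph.

\medskip

\noindent\textbf{Step 1. A logarithmic estimate}

\noindent For $0<5\delta\le\kappa$ we define
\[
\ell=\Big(\log\frac{\kappa+\delta}{h+\delta}\Big)_+,\qquad
G(w)=\int_0^w\Big(\frac1{y^{-1}+\delta}-\frac1{\kappa+\delta}\Big)_+\rd y .
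\]
The integrand is at most $1/\delta$. It vanishes for $y\le1/\kappa$, and it is
at least $1/(3\delta)$ for $y\ge1/\delta$. Therefore
\begin{equation}\label{G}
\frac{W}{6\delta}\,\mathbf 1_{\{h<\delta/2\}}\le G(W)\le
\frac W\delta\,\mathbf 1_{\{h<\kappa\}} .
\end{equation}
Moreover $\nabla h\cdot\nabla G'(W)=-|\nabla\ell|^2$ and
$G'(W)|\nabla h|\le|\nabla\ell|$. We take $\varphi=G'(W)\eta^2$ in \eqref{eqW},
where $\eta=\eta(x)$ is a cutoff function, and use Young's inequality. This
gives
\begin{equation}\label{log}
\ddt\int G(W)\eta^2\dx+\frac12\int|\nabla\ell|^2\eta^2\dmu
\le2\int_{\{h<\kappa\}}|D\eta|^2\dmu .
\end{equation}
It is essential that $G$ grows only linearly. The term under the time derivative
is then controlled by the area, however steep the graph may be.

\medskip

\noindent\textbf{Step 2. Shrinking the steep part}

\begin{lemma}\label{lem.shrink}
There is $C_1=C_1(n)\ge1$ with the following property. Let $0<\kappa\le1/2$,
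$L\ge2$, $2\le r\le3$, $0<\rho\le1/2$ and $s\ge2M$. If $a(\kappa,r,t)\le\alpha$
for all $t\in[s,T)$, then
\[
a\big(\kappa e^{-3L},r-2\rho,t\big)\le
\frac{C_1M^2}{\rho^2}\Big(\frac\alpha{L^2}+M\kappa\Big)
\qquad\mbox{for all }t\in\big[s+e^L/\kappa,\,T\big).
\]
\end{lemma}

\begin{proof}
(i) Put $\delta=\kappa e^{-L}$ and fix $t\ge s+1/\delta$. We first find one
earlier time at which the steep part is small. Let $\eta\in C_c^\infty(B_r)$
satisfy $0\le\eta\le1$, $\eta=1$ on $B_{r-\rho}$ and $|D\eta|\le2/\rho$. We
integrate \eqref{log} over $[t-1/\delta,t]$ and use \eqref{G}:
\[
\frac12\int_{t-1/\delta}^t\int|\nabla\ell|^2\eta^2\dmu\,\rd t'
\le\frac\alpha\delta+\frac{8\alpha}{\rho^2\delta}.
\]
So there is $t_1\in[t-1/\delta,t]$ at which
$\int|\nabla\ell|^2\eta^2\dmu\le18\alpha/\rho^2$. We have $\ell\le2L$
everywhere and $\ell\ge L/2$ where $h<\delta$. Lemma \ref{lem.P} with $f=\ell$
therefore gives
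\begin{equation}\label{good}
a(\delta,r-\rho,t_1)\le\frac{CM^2}{\rho^2}\Big(\frac\alpha{L^2}+M\kappa\Big).
\end{equation}

\noindent(ii) We carry this information forward to the time $t$. Let
$\delta'=\delta e^{-L}$. We use \eqref{G} and \eqref{log} with the pair
$(\delta,\delta')$ in place of $(\kappa,\delta)$, and with a cutoff function
between $B_{r-2\rho}$ and $B_{r-\rho}$. Integration over $[t_1,t]$ gives
\[
\frac1{6\delta'}\,a(\delta'/2,r-2\rho,t)\le
\frac1{\delta'}\,a(\delta,r-\rho,t_1)+\frac{8\alpha}{\rho^2\delta}.
\]
The lemma follows from \eqref{good}, since $\delta'/\delta=e^{-L}\le L^{-2}$ and
$\kappa e^{-3L}\le\delta'/2$.
\end{proof}

\noindent\textbf{Step 3. A small steep part disappears}

\begin{lemma}\label{lem.DG}
There is $c_1=c_1(n)>0$ with the following property. Let $0<\kappa\le1$ and
$2M+1/\kappa\le t^*<T$. If $a(\kappa,2,t)\le c_1M^{-2n}$ for all
$t\in[t^*-1/\kappa,t^*]$, then $h(\cdot,t^*)\ge\kappa/2$ in $B_1$.
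\end{lemma}

\begin{proof}
For $k>0$ let $\Phi_k(w)=\int_0^w(k-1/y)_+\rd y$. We take
$\varphi=(k-h)_+\zeta^2$ in \eqref{eqW}, where $\zeta=\zeta(x,t)$ is a cutoff
function, and obtain
\begin{equation}\label{DG1}
\begin{split}
\ddt\int\Phi_k(W)\zeta^2\dx&+\int\big|\nabla\big((k-h)_+\zeta\big)\big|^2\dmu\\
&\le\int(k-h)_+^2|D\zeta|^2\dmu+2\int\Phi_k(W)\zeta\zeta_t\dx .
\end{split}
\end{equation}
The function $\Phi_k(W)$ vanishes where $h\ge k$. Where $z:=h/k<1$ we have
\begin{equation}\label{DG2}
\Phi_k(W)\dx=k(1-z+z\log z)\dmu,\qquad
\tfrac12(1-z)^2\le1-z+z\log z\le1 .
\end{equation}
For $j\ge0$ we set
\[
r_j=1+2^{-j},\qquad k_j=\frac{\kappa r_j}2,\qquad
t_j=t^*-\frac{r_j}{2\kappa},\qquad
Y_j=\kappa\int_{t_j}^{t^*}a(k_j,r_j,t)\dt .
\]
Let $0\le\zeta_j\le1$ vanish near the parabolic boundary of
$B_{r_j}\times(t_j,t^*]$ and equal $1$ on $B_{r_{j+1}}\times[t_{j+1},t^*]$, with
$|D\zeta_j|\le C2^j$ and $|\partial_t\zeta_j|\le C2^j\kappa$. Put
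$f_j=(k_j-h)_+\zeta_j$. Then \eqref{DG1} and \eqref{DG2} give
\begin{equation}\label{DG3}
\sup_{t_j\le t\le t^*}\int\Phi_{k_j}(W)\zeta_j^2\dx
+\int_{t_j}^{t^*}\!\!\int|\nabla f_j|^2\dmu\dt\le C4^j\kappa Y_j .
\end{equation}
Since $k_j-k_{j+1}=2^{-j-2}\kappa$, the first term and the lower bound in
\eqref{DG2} show that
\begin{equation}\label{DG4}
a(k_{j+1},r_{j+1},t)\le C16^jY_j\qquad\mbox{for }t_{j+1}\le t\le t^* .
\end{equation}
If $c_1\le c_0$, Lemma \ref{lem.FK} applies to $f_{j+1}$ at each of these times,
and \eqref{DG4} bounds the area of $\{f_{j+1}>0\}$. On the set measured by
$Y_{j+2}$ we have $f_{j+1}\ge2^{-j-3}\kappa$. Using \eqref{DG3} with the index
$j+1$, we find
\[
4^{-j-3}\kappa\,Y_{j+2}\le\int_{t_{j+1}}^{t^*}\!\int f_{j+1}^2\dmu\dt
\le C\big(16^jY_j\big)^{2/n}\,4^j\kappa\,Y_{j+1}.
\]
As $Y_{j+1}\le Y_j$ and $n\ge2$, this implies
$Y_{j+2}\le C\,256^{\,j}\,Y_j^{1+2/n}$. We also have $Y_0\le c_1$. If $c_1$ is
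small, induction gives $Y_{2i}\le c_1256^{-ni}$, so that $Y_j\to0$. Hence
$h\ge\kappa/2$ almost everywhere in $B_1\times[t^*-1/(2\kappa),t^*]$, and by
continuity everywhere in this set.
\end{proof}

\noindent\textbf{Step 4. End of the proof of Proposition \ref{prop}}

\noindent Let $J\ge1$ be an integer to be chosen. For $0\le j\le J$ put
\[
\rho=\frac1{2J},\qquad L=4\sqrt{C_1}\,MJ,\qquad
\kappa_j=e^{-(3j+1)L},\qquad s_j=2M+\frac j{\kappa_J}.
\]
Let $\alpha_j$ be the supremum of $a(\kappa_j,3-j/J,t)$ over $t\in[s_j,T)$. By
\eqref{bounds} we have $\alpha_0\le CM$. Our choice of $L$ makes
$C_1M^2/\rho^2=L^2/4$, and $e^L/\kappa_j\le1/\kappa_J$ for $j<J$. Lemma
\ref{lem.shrink} therefore gives
\[
\alpha_{j+1}\le\frac14\alpha_j+\frac14ML^2e^{-L},\qquad 0\le j<J .
\]
Since $L\ge8J$, we have $L^2e^{-L}\le C4^{-J}$, and so
$\alpha_J\le CM4^{-J}$. We can thus choose $J\le C\log M$ such that
$\alpha_J\le c_1M^{-2n}$. By Lemma \ref{lem.DG},
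\[
h(\cdot,t)\ge\frac{\kappa_J}2\quad\mbox{in }B_1\qquad
\mbox{for }\ 2M+\frac{J+1}{\kappa_J}\le t<T .
\]
Finally, $\log(1/\kappa_J)=(3J+1)L\le CM\log^2M$. \qed

\section{General strong solutions. End of the proof of Theorem
\ref{main}}\label{sec.strong}

A local strong solution comes with no boundary data that we could regularize.
We approximate it by solving a periodic problem with a strong absorption term,
which pulls the solution towards $u$ outside a smaller ball. We write
$\mathcal Qv$ for the right-hand side of \eqref{PMS} evaluated at $v$.

\begin{lemma}\label{lem.app}
Let $u$ be a local strong solution in $B_1\times(0,T)$ with
$\osc_{B_1}u(\cdot,t)\le M$ for all $t$, and let $0<T_1<T_2<T$. For large
$\lambda$ there are classical solutions $v_\lambda$ in
$B_{1/2}\times(T_1,T_2)$ such that $\osc v_\lambda(\cdot,t)\le2M+6$ for all $t$,
and $v_\lambda\to u$ in $C\big([T_1,T_2];L^2(B_{1/2})\big)$ as
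$\lambda\to\infty$.
\end{lemma}

\begin{proof}
\textsc{The approximate problem.} Let $\psi\in C_c^\infty(B_1)$ be a
mollification of $|B_{7/8}|^{-1}\mathbf 1_{B_{7/8}}$, so that
$\int|D\psi|\dx\le8n/7$. Taking $\varphi=\pm\psi$ in \eqref{var}, we see that
$t\mapsto\int u\psi\dx$ is Lipschitz with constant $8n/7$. After smoothing it,
we obtain a smooth function $m$ such that
\[
|m'|\le\frac{8n}7,\qquad |u-m(t)|\le M+1\quad\mbox{in }B_1\times[T_1,T_2].
\]
We regard $B_1$ as a subset of the torus $\mathbb T=\RR^n/4\mathbb Z^n$.
Extending $u-m$ by zero and mollifying, we find smooth functions $w_\lambda$ on
$\mathbb T\times[T_1,T_2]$ with
\[
|w_\lambda-m|\le M+1,\qquad
\sup_t\|w_\lambda(t)-u(t)\|_{L^2(B_1)}\le\frac1\lambda .
\]
Let $\chi\in C^\infty(\mathbb T)$ satisfy $0\le\chi\le1$, $\chi=0$ in $B_{1/2}$
and $\chi=1$ outside $B_{3/4}$. We define $v=v_\lambda$ as the smooth solution
of
\begin{equation}\label{pen}
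v_t=\mathcal Qv-\lambda\chi\,(v-w_\lambda)\quad\mbox{in }\mathbb T\times(T_1,T_2],
\qquad v(T_1)=w_\lambda(T_1),
\end{equation}
see Appendix A1. It solves \eqref{PMS} in $B_{1/2}$.

\smallskip\noindent\textsc{The oscillation.} Fix $b\in C^\infty(\mathbb T)$ with
$0\le b\le1$ and $b=\sqrt{(7/8)^2-|x|^2}$ in $B_{3/4}$. In this ball
$\mathcal Qb=-8n/7$. The function $\overline v=m+M+2+b$ satisfies
\[
\overline v_t-\mathcal Q\overline v+\lambda\chi(\overline v-w_\lambda)
\ge m'-\mathcal Qb+\lambda\chi .
\]
The right-hand side is nonnegative in $B_{3/4}$, and also outside $B_{3/4}$ if
$\lambda$ is large. In the same way $m-M-2-b$ is a subsolution. By comparison,
$|v-m|\le M+3$.

\smallskip\noindent\textsc{Convergence.} Let $\phi=\eta^2$, where
$\eta\in C_c^\infty(B_1)$, $0\le\eta\le1$ and $\eta=1$ on $B_{3/4}$. The
triangle inequality for measures gives
\[
\cA\big(u+\phi(v-u)\big)\le(1-\phi)\cA(u)+\phi\,\cA(v)+|u-v||D\phi|\dx .
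\]
So \eqref{var} implies, for almost every $t$,
\[
\int u_t\,\phi\,(u-v)\dx\le\int\phi\,\rd\cA(v)-\int\phi\,\rd\cA(u)
+\int|u-v||D\phi|\dx .
\]
By convexity, $v$ satisfies \eqref{var} with $\mathcal Qv$ in place of the time
derivative. The last inequality therefore also holds with $u$ and $v$
interchanged and with $\mathcal Qv$ in place of $u_t$. We add the two
inequalities and use \eqref{pen}:
\[
\begin{split}
\frac12\ddt\int\phi(u-v)^2\dx
&\le2\int|u-v||D\phi|\dx+\lambda\int\chi\phi\,(v-w_\lambda)(u-v)\dx\\
&\le4\int\eta|D\eta||u-v|\dx-\frac\lambda2\int\chi\eta^2(u-v)^2\dx
+\frac\lambda2\int\phi\,(u-w_\lambda)^2\dx .
\end{split}
\]
Since $\chi=1$ wherever $D\eta\ne0$, the right-hand side is at most $C/\lambda$
by Young's inequality. An integration in time completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} Let $x_0\in B_{R/2}$. We rescale
$B_{R/2}(x_0)$ to the unit ball and apply Lemma \ref{lem.app}. After a further
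dilation by the factor $10$, the approximations satisfy \eqref{hyp} with
$40\Lambda$ in place of $M$. We apply Proposition \ref{prop} and return to the
original variables. If the constant in $\mathcal E$ is large enough, we obtain
\[
|Dv_\lambda|\le\mathcal E\qquad\mbox{in }B_{R/20}(x_0)\times(T_1+R^2\mathcal E,T_2),
\]
where $0<T_1<T_2<T$ are arbitrary. In this cylinder the equation is uniformly
parabolic, with constants independent of $\lambda$. The interior estimates of
\cite{LSU} then bound all the derivatives of $v_\lambda$ locally. Hence the
limit $u$ is a classical solution there and obeys the same gradient bound. We
let $T_1\to0$ and $T_2\to T$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm.ut}.} The solution is bounded on
every cylinder compactly contained in $Q_T$, so Lemma \ref{lem.app} applies
there after scaling. By Lemmas \ref{lem.area} and \ref{lem.Lq}, the functions
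$\partial_tv_\lambda$ are bounded in $L^\infty_tL^q_x$ on a smaller cylinder,
uniformly in $\lambda$. They converge to $u_t$ in distributions, so $u_t$
satisfies the same bound. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{cor.ev}.} Let
$\gamma=c\log\tau/(\log\log\tau)^2$ with $c$ small, and let $\tau$ be so large
that $\gamma\ge2$. With $R=M/\gamma$ we have $\Lambda\le2\gamma\le\log\tau$.
Hence $\mathcal E\le\tau^{1/2}$ and $R^2\mathcal E<t$. Theorem \ref{main}
applies whenever $B_R(x)\subseteq\Omega$. If $\Omega=\RR^n$ we take $R=M$. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{cor.liou}.} For $R\ge1$ we have
$\Lambda\le2+2K$, and an ancient solution has already waited as long as needed.
Letting $R\to\infty$ in Theorem \ref{main}, we see that $u$ is smooth and $Du$
is bounded. Each derivative $u_k$ is then a bounded ancient solution of the
uniformly parabolic equation $z_t=\partial_i(hg^{ij}z_j)$. By the H\"older
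estimate of Nash and Moser \cite{Mo}, applied on larger and larger cylinders, it
is constant. Then $u_t=0$ by the equation. \qed

\section{Exponentially long waiting times. Proof of Theorem
\ref{sharp}}\label{sec.sharp}

It is enough to treat $n=2$, since a solution may be extended trivially in the
other variables. We use coordinates $(x,y)$ and work in the disc $B_{1/2}$. Put
$N=M/4\ge16$ and let $0<\delta\le e^{-N/4}$. Choose a smooth odd function
$u_0=u_0(x)$ with $|u_0|\le N$ and $u_0=N$ for $x\ge\delta$. Let $u$ be the
classical solution with initial and boundary values $u_0$, see Appendix A2. It
is odd in $x$ and satisfies $|u|\le N$.

\medskip

\noindent\textbf{Step 1. A subsolution with a vertical edge.} We modify Scherk's
surface. For $0<\e\le1/4$, $0\le x\le1/2$ and $|y|\le1/2$, let
\[
V=N-1+\phi(x)+b(y)-3\e^2t,\qquad
\phi(x)=2\log(\sqrt x+\e),\qquad b(y)=-\tfrac12\log\cos2y .
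\]
Then $V\le N$. We have $b''=2(1+b'^2)$ and $1+b'^2\le1/\cos^21<4$. We also have
$\phi'=1/P$, where $P=x+\e\sqrt x$. For $x>0$,
\[
\mathcal QV=\frac{(1+b'^2)\phi''+(1+\phi'^2)b''}{(1+\phi'^2+b'^2)^{3/2}}
\ge\frac{(1+b'^2)\,\phi'^2}{(1+\phi'^2+b'^2)^{3/2}}\Big(1-\frac\e{2\sqrt x}\Big).
\]
This is nonnegative if $\sqrt x\ge\e/2$. If $\sqrt x<\e/2$, it is larger than
\[
-4P\,\frac{\e}{2\sqrt x}=-2\e(\sqrt x+\e)>-3\e^2 .
\]
Thus $V_t<\mathcal QV$ for all $x>0$.

\medskip

\noindent\textbf{Step 2. Comparison.} We claim that
\begin{equation}\label{comp}
u(x,y,t)\ge V(x-\delta,y,t)\qquad
\mbox{for }(x,y)\in\overline B_{1/2},\ x\ge\delta,\ t\ge0 .
\end{equation}
Otherwise the difference has a negative minimum on some bounded time interval.
The minimum is not attained at $t=0$ or on $\partial B_{1/2}$, where $u=N$. It is
not attained at an interior point of the chord $x=\delta$, because $u$ is smooth
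there and $\phi'(0^+)=+\infty$. At any other point we would have
$V_t\ge u_t=\mathcal Qu\ge\mathcal QV$, contrary to Step 1.

\medskip

\noindent\textbf{Step 3. Conclusion.} With $\e=e^{-N/8}$, inequality
\eqref{comp} gives
\[
u(\delta,0,t)\ge\frac{3N}4-4\ge\frac N2\qquad\mbox{for }t\le e^{N/4}.
\]
Since $u(0,0,t)=0$, at these times $\sup_{B_{1/4}}|Du|\ge N/(2\delta)$. This
exceeds $K$ if $\delta$ is small. Letting instead $\e\to0$ in \eqref{comp}, we
obtain
\[
u\big(\delta+e^{-N/4},0,t\big)\ge\frac{3N}4-1\ge\frac N2\qquad\mbox{for all }t>0,
\]
so that $\sup_{B_{1/4}}|Du|\ge e^{N/4}$ at all times. The rescaled solution
$2u(x/2,y/2,t/4)$ has all the required properties. \qed

\section{Overview, open problems and related works}\label{sec.pan}

For a solution with oscillation $M$ in the unit ball, with $M$ large, our
results distinguish three ranges of time.

\begin{itemize}
\item[(I)] \textsl{Times up to $e^{cM}$.} The area and the $L^q$ norms of $u_t$
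are locally bounded in terms of $M$ and $t$. No such bound holds for the
gradient.

\item[(II)] \textsl{Times after $e^{CM\log^2M}$.} The solution is smooth in the
half ball, with estimates that depend only on $n$ and $M$.

\item[(III)] \textsl{Intermediate times.} We do not know whether Theorem
\ref{main} holds with $\mathcal E=e^{C\Lambda}$. The logarithms arise because
Lemma \ref{lem.FK} only applies to sets of area at most $c_0M^{-2n}$, and it
takes about $\log M$ applications of Lemma \ref{lem.shrink} to reach that size.
\end{itemize}

It would also be interesting to know whether $q=\infty$ is allowed in Theorem
\ref{thm.ut}.

The closest earlier result known to us is the eventual regularity theorem of
\cite{BNO}, discussed in the Introduction. For periodic solutions and for certain
boundary value problems, Andrews and Clutterbuck \cite{AC} control the modulus of
continuity of solutions of quasilinear equations by comparison with
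one-dimensional solutions. The examples of Section \ref{sec.sharp} rely on a
second variable, along which the boundary values sustain the jump. Estimates
that become valid only after a delay were also found by Sobnack and Topping
\cite{ST} for the curve shortening flow, where the delay is determined by an
area.

\section*{Appendix}

We justify the classical solvability of the two auxiliary problems, which is
standard, cf. \cite{LT,Ge}. Given $K_0$, let $F$ be a smooth, radial, uniformly
convex function with bounded Hessian that equals $\sqrt{1+|\xi|^2}$ for
$|\xi|\le K_0$. If we replace $\mathcal Qv$ by $\dv DF(Dv)$, both problems become
uniformly parabolic. Each then has a unique solution that is continuous up to
the parabolic boundary and smooth inside, see \cite[Chapter V]{LSU}. In the
periodic case the solution is smooth up to the initial time. It remains to bound
the gradient independently of $K_0$.

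\subsection*{A1. The periodic problem}

In \eqref{pen} the maximum principle gives $|v|\le\max|w_\lambda|$. A derivative
$z=\partial_kv$ solves
\[
z_t=\dv\big(D^2F(Dv)Dz\big)-\lambda\chi z+\lambda\chi\,\partial_kw_\lambda
-\lambda(v-w_\lambda)\,\partial_k\chi .
\]
The last two terms are bounded independently of $K_0$. By the maximum principle,
so is $z$ on $[T_1,T_2]$.

\subsection*{A2. The Dirichlet problem in a disc}

Let $u_0$ be smooth on the closed disc $\overline B$ centred at the origin, and
let $x_0\in\partial B$. For $x\in\overline B$ we have
$|x-x_0|^2\le2x_0\cdot(x_0-x)$. Hence $u_0$ lies between the affine functions
\[
u_0(x_0)+Du_0(x_0)\cdot(x-x_0)\pm\|D^2u_0\|_\infty\,x_0\cdot(x_0-x).
\]
These are stationary solutions, so they also enclose $u(\cdot,t)$. It follows
that $|u(x,t)-u(x_0,t)|\le K_1|x-x_0|$, where $K_1\ge\|Du_0\|_\infty$ depends
only on $u_0$ and $B$. Comparing $u$ with its translates, we obtain
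$|Du|\le K_1$. If $u_0$ is odd in one variable, then so is $u$, by uniqueness.

\end{document}
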